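\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The residue theorem for flags]{A short proof of the residue theorem for flags of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65; Secondary 57R20, 57R30}
\keywords{Flags of foliations, Baum--Bott residues, Chern--Weil theory.}

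\begin{abstract}
We give a short proof of the residue theorem of Brasselet, Corr\^ea and Louren\c{c}o for flags of holomorphic foliations. It rests on the Jacobi identity, the pigeonhole principle and the exact sequence of a pair. We also recover the particular residues constructed by these authors from one compactly supported form, and we prove that they depend only on the germ of the flag.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two singular holomorphic foliations on a complex manifold $M$ form a $2$-flag when the tangent sheaf $\F_1$ of the first is contained in the tangent sheaf $\F_2$ of the second. The main theorem of Brasselet, Corr\^ea and Louren\c{c}o \cite[Theorem 2]{BCL} says that, for $M$ compact, a product of characteristic classes of $\F_2/\F_1$ and $\Theta_M/\F_2$ of large enough degree is a sum of residues carried by the singular set. The purpose of this note is to simplify its proof.

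For one foliation, the vanishing theorem is due to Bott \cite{Bott} and the residue theorem to Baum and Bott \cite{BB}. Kaufmann, L\"ark\"ang and Wulcan \cite{KLW} represented these residues by currents. Characteristic classes of regular real flags were studied by Feigin \cite{Fei} and by Cordero and Masa \cite{CM}, who proved a vanishing theorem for them. The proof in \cite{BCL} follows the localization theory of Lehmann and Suwa \cite{Suwa}. It uses Frobenius coordinates and frames that are parallel along the leaves, families of connections compatible with two resolutions, Bott difference forms, and the cup product of the \v{C}ech--de Rham complex. Ferreira and Louren\c{c}o \cite{FL} treat flags of distributions by the same localization method.

Our proof, in Section 1, needs none of these four tools. We restrict the characteristic class to the regular set, where the sheaves are vector bundles, and see there that it is zero. Topology then supplies the residues. The proof in \cite{BCL} also singles out particular residues. In Section 2 we construct exactly these classes, again without the four tools. We also prove that they are independent of all choices, a point not discussed in \cite{BCL}.

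The ingredients that we keep are classical, and our contribution is to show that they suffice for flags. The use of the Jacobi identity is Bott's. Lifting a class through the exact sequence of a pair is a standard device; for one foliation, Corr\^ea and Suwa \cite[Section 1]{CSu} discuss such liftings and contrast them with the one chosen by Baum and Bott. Compactly supported forms were the original method of \cite{BB}. The work closest to Section 2 is that of Corr\^ea and Seade \cite[Section 3.3]{CSe}, who split a resolution and cut off connections in the case of one foliation, and compare the resulting form with the \v{C}ech--de Rham cocycle. Grouping the even and the odd terms of a resolution comes from the difference construction of Atiyah and Hirzebruch \cite{AH}.

\section{The residue theorem for flags}

In this section we fix the notation, prove a vanishing theorem, and deduce the residue theorem from it. Homology, cohomology and differential forms have complex coefficients.

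\subsection{Flags and their normal sheaves}

Let $M$ be a connected complex manifold of dimension $n$, with tangent sheaf $\Theta_M$ and holomorphic tangent bundle $TM$.

\begin{definition}
A \emph{$2$-flag of holomorphic foliations} $\F=(\F_1,\F_2)$ of codimensions $(k_1,k_2)$ consists of coherent subsheaves $\F_1\subset\F_2\subset\Theta_M$, where $\F_i$ has rank $n-k_i$ and is closed under the Lie bracket. Its \emph{singular set} $S$ is the analytic set of points at which $\Theta_M/\F_1$ or $\Theta_M/\F_2$ is not locally free. Its \emph{normal sheaves} are
\[
\Q_1=\N_{12}=\F_2/\F_1,\qquad \Q_2=\N_2=\Theta_M/\F_2 .
\]
\end{definition}

On $M^0=M\setminus S$ the flag is given by holomorphic subbundles $F_1\subset F_2\subset TM^0$, and the normal sheaves by the bundles $Q_1=F_2/F_1$ and $Q_2=TM^0/F_2$. We write $T^cX$ for the complexified tangent bundle of a smooth manifold $X$, and we set
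\begin{equation}\label{H}
H_1=F_1\oplus\overline{TM^0}\ \subset\ H_2=F_2\oplus\overline{TM^0}\ \subset\ H_3=T^cM^0 .
\end{equation}
For $i=1,2$, the bundle $H_i$ has corank $k_i$ in $T^cM^0$, and $Q_i=H_{i+1}/H_i$. Moreover $H_i$ is involutive. Indeed, it is locally spanned by the holomorphic sections of $F_i$ and the fields $\partial/\partial\bar z_j$, and the latter commute with each other and with all holomorphic vector fields.

Throughout, $\varphi_1$ and $\varphi_2$ are homogeneous symmetric polynomials whose degrees $d_1$ and $d_2$ satisfy
\begin{equation}\label{deg}
d_1>k_1\quad\text{or}\quad d_2>k_2\quad\text{or}\quad d_1+d_2>k_1 .
\end{equation}
We put $d=d_1+d_2$.

\subsection{Characteristic classes and duality}

We use three standard facts, none of which concerns foliations.

\smallskip
\noindent (a) \emph{Chern--Weil theory.} Let $\nabla$ be a connection on a smooth complex vector bundle, with curvature $K(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. The form $c(\nabla)=\det\bigl(1+\frac{\sqrt{-1}}{2\pi}K\bigr)$ is closed and represents the total Chern class. A symmetric polynomial $\varphi$ is evaluated on a connection, a bundle or a sheaf by substituting the Chern forms or classes for the elementary symmetric functions. If $\varphi$ is homogeneous of degree $m$, then locally $\varphi(\nabla)$ is a linear combination of products of $m$ entries of $K$.

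\smallskip
\noindent (b) \emph{Chern classes of a coherent sheaf} $\G$ (\cite[Section 2]{AH}, \cite[Section 6]{BB}). Let $\A$ be the sheaf of complex valued real analytic functions. Near any compact subset of $M$, the sheaf $\A\otimes_{\mathcal O}\G$ has a finite resolution $E_\bullet$ by real analytic vector bundles, which we call a resolution of $\G$. For $M$ compact, $c(\G)$ is by definition $\prod_j c(E_j)^{(-1)^j}$, and it does not depend on $E_\bullet$. By the Whitney formula, on an open set where $\G$ is the sheaf of sections of a bundle $G$, the class $c(\G)$ restricts to $c(G)$. Only this last property is needed in the present section.

\smallskip
\noindent (c) \emph{Alexander duality} (see \cite{Suwa} or \cite[Section 3.1]{CSu}). The manifold $M$ has a triangulation in which the analytic set $S$ is a subcomplex \cite{Loj}. If $M$ is compact, then $S$ has finitely many connected components $S_\lambda$, and there is an isomorphism
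\[
H^{p}(M,M\setminus S)\simeq\bigoplus_\lambda H_{2n-p}(S_\lambda).
\]
If a relative class has components $r_\lambda$ and has image $a$ in $H^p(M)$, then $\sum_\lambda(\iota_\lambda)_*r_\lambda=a\frown[M]$, where $\iota_\lambda\colon S_\lambda\to M$ is the inclusion.

\subsection{Vanishing and residues for $2$-flags}

The vanishing theorem holds on any smooth manifold $X$. We say that a connection is \emph{flat along} a subbundle $H\subset T^cX$ if $K(u,v)=0$ for all $u,v\in H$.

\begin{definition}
Let $H\subset H'$ be involutive subbundles of $T^cX$, and let $\pi\colon H'\to H'/H$ be the projection. A connection $\nabla$ on $H'/H$ is \emph{basic} if
\begin{equation}\label{basic}
\nabla_u\pi(w)=\pi[u,w]
\end{equation}
for all smooth local sections $u$ of $H$ and $w$ of $H'$.
\end{definition}

\begin{lemma}\label{lem}
Basic connections exist, and they are flat along $H$.
\end{lemma}

\begin{proof}
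Since $H$ is involutive, $\pi[u,w]$ depends only on $u$ and $\pi(w)$. For a function $f$ we have $\pi[fu,w]=f\pi[u,w]$ and $\pi[u,fw]=f\pi[u,w]+u(f)\pi(w)$. Hence, for any projection $p\colon T^cX\to H$ and any connection $D$ on $H'/H$, the formula
\[
\nabla_u\pi(w)=\pi[pu,w]+D_{u-pu}\pi(w)
\]
defines a basic connection. If $\nabla$ is any basic connection and $u,v$ are sections of $H$, the Jacobi identity gives
\[
K(u,v)\pi(w)=\pi\bigl([u,[v,w]]-[v,[u,w]]-[[u,v],w]\bigr)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{van}
Let $H_1\subset H_2\subset T^cX$ be subbundles of coranks $k_1$ and $k_2$. For $i=1,2$, let $\nabla_i$ be a connection on a vector bundle over $X$ which is flat along $H_i$. If \eqref{deg} holds, then $\varphi_1(\nabla_1)\wedge\varphi_2(\nabla_2)=0$.
\end{thm}

\begin{proof}
Let $H$ be a subspace of codimension $k$ in a vector space. A product of $m>k$ alternating $2$-forms that vanish on $H\times H$ is zero. To see this, complete a basis of $H$ to a basis of the whole space and evaluate the product on $2m$ distinct basis vectors. At most $k$ of them lie outside $H$. So every partition of them into $m$ pairs has a pair inside $H$, and every term of the evaluation is zero.

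If $d_2>k_2$, we apply this to $H_2$ and the curvature entries of $\nabla_2$, and get $\varphi_2(\nabla_2)=0$. Otherwise $d_1+d_2>k_1$. Both connections are flat along $H_1$, so we apply it to $H_1$ and the entries of both curvatures.
\end{proof}

We can now prove the theorem of Brasselet, Corr\^ea and Louren\c{c}o.

\begin{thm}\label{main}
Let $\F$ be a $2$-flag of holomorphic foliations on a compact complex manifold $M$ of dimension $n$, and assume \eqref{deg}. Then the connected components $S_\lambda$ of the singular set carry classes $\Res_{\varphi_1,\varphi_2}(\F,S_\lambda)\in H_{2n-2d}(S_\lambda;\CC)$ such that
\begin{equation}\label{sum}
\sum_\lambda(\iota_\lambda)_*\Res_{\varphi_1,\varphi_2}(\F,S_\lambda)
=\bigl(\varphi_1(\N_{12})\smile\varphi_2(\N_2)\bigr)\frown[M]
\quad\text{in } H_{2n-2d}(M;\CC).
\end{equation}
\end{thm}

\begin{proof}
Let $a=\varphi_1(\N_{12})\smile\varphi_2(\N_2)$. By Lemma \ref{lem} applied to \eqref{H}, the bundle $Q_i$ has a connection $\nabla_i$ that is flat along $H_i$. By (a) and (b), the restriction of $a$ to $M^0$ is represented by $\varphi_1(\nabla_1)\wedge\varphi_2(\nabla_2)$, which is zero by Theorem \ref{van}. Since
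\[
H^{2d}(M,M^0)\longrightarrow H^{2d}(M)\longrightarrow H^{2d}(M^0)
\]
is exact, $a$ is the image of a relative class. By (c), the components of that class satisfy \eqref{sum}.
\end{proof}

\begin{rmk}
No hypothesis on the codimension of $S$ was used. The same proof applies to a flag $\F_1\subset\dots\subset\F_t\subset\F_{t+1}=\Theta_M$ of any length and to the class $\prod_i\varphi_i(\F_{i+1}/\F_i)$, provided that $d_i+\dots+d_t>k_i$ for some $i$. Indeed, $\nabla_i,\dots,\nabla_t$ are all flat along $H_i$.
\end{rmk}

\section{Local determination and comparison of the residues}

Formula \eqref{sum} determines the residues only when $H_{2n-2d}(S)\to H_{2n-2d}(M)$ is injective. In this section we make an explicit choice of residues, show that it is local and canonical, and identify it with the choice made in \cite{BCL}. The manifold $M$ need not be compact.

\subsection{A compactly supported representative}

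Let $Z$ be a compact connected component of $S$. By (b) and (c), it has arbitrarily small open neighborhoods $U$ such that $U\cap S=Z$, $U$ deformation retracts onto $Z$, and both normal sheaves have resolutions on $U$. Poincar\'e duality gives
\[
P\colon H^{2d}_c(U)\simeq H_{2n-2d}(U)\simeq H_{2n-2d}(Z).
\]

Fix $i\in\{1,2\}$ and a basic connection $\nabla_i$ on $Q_i$ over $U\setminus Z$. Let $E_\bullet$ be a resolution of $\Q_i$ on $U$, and let $E^+$ and $E^-$ be the sums of its terms of even and of odd degree. On $U\setminus Z$ we have an exact sequence of bundles
\begin{equation}\label{res}
0\longrightarrow E_r\longrightarrow\cdots\longrightarrow E_0\longrightarrow Q_i\longrightarrow0 .
\end{equation}
Let $I_j$ be the image of $E_j$, so that $I_0=Q_i$. Smooth right inverses $s_j\colon I_j\to E_j$ give $E_j\simeq I_j\oplus I_{j+1}$, and hence an isomorphism
\[
\sigma\colon E^+\longrightarrow Q_i\oplus E^-\qquad\text{on } U\setminus Z .
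\]
Take any connection $D^-$ on $E^-$ over $U$. Using a cutoff function, take a connection $D^+$ on $E^+$ over $U$ such that
\begin{equation}\label{glue}
D^+=\sigma^*(\nabla_i\oplus D^-)\qquad\text{outside a compact neighborhood } C\subset U \text{ of } Z .
\end{equation}
Write $D_i=(D^+,D^-)$ and $c(D_i)=c(D^+)/c(D^-)$. This form is closed on all of $U$, and it equals $c(\nabla_i)$ outside $C$. By Lemma \ref{lem} and Theorem \ref{van}, the closed form
\[
\Omega=\varphi_1(D_1)\wedge\varphi_2(D_2)
\]
has compact support in $U$.

\begin{definition}
The \emph{local residue} of $\F$ at $Z$ is $P[\Omega]\in H_{2n-2d}(Z)$.
\end{definition}

\begin{example}
If $\F_1$ and $\F_2$ are locally free near $Z$, one can take $(E^+,E^-)=(\F_2,\F_1)$ for $i=1$ and $(E^+,E^-)=(TM,\F_2)$ for $i=2$.
\end{example}

\begin{thm}\label{local}
\textup{(i)} The local residue depends only on $\varphi_1$, $\varphi_2$ and the germ of $\F$ along $Z$.

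\textup{(ii)} If $M$ is compact, the local residues satisfy \eqref{sum}.
\end{thm}

\begin{proof}
(i) \emph{Step 1: the splittings and the connections.} Fix $U$ and the resolutions, and consider two sets of choices, marked $0$ and $1$. Pull them back to $U\times\R$, with coordinate $t$ on $\R$, and write $\tilde x=(1-t)x^0+tx^1$ for each choice $x$. The maps $\tilde s_j$ are again right inverses, so they define an isomorphism $\hat\sigma$. The connection $\tilde\nabla_i$ is basic for the involutive bundles
\[
H_i\oplus\CC\,\partial_t\ \subset\ H_{i+1}\oplus\CC\,\partial_t ,
\]
the first of which still has corank $k_i$. Indeed, it suffices to check \eqref{basic} on local generators, and it is clear for generators independent of $t$.

Let $\chi$ be a smooth function with compact support in $U$, equal to $1$ on the sets $C$ of both choices. Put
\[
\hat D^+=\chi\tilde D^++(1-\chi)\,\hat\sigma^*(\tilde\nabla_i\oplus\tilde D^-).
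\]
By \eqref{glue}, the pair $(\hat D^+,\tilde D^-)$ restricts to the given pairs at $t=0$ and $t=1$. By Lemma \ref{lem} and Theorem \ref{van} on $(U\setminus Z)\times\R$, the corresponding closed form $\hat\Omega$ is supported in $\operatorname{supp}\chi\times\R$. Therefore $\Omega^1-\Omega^0$ is the differential of the compactly supported form obtained by integrating $\hat\Omega$ over $0\le t\le1$.

\emph{Step 2: the neighborhood.} If $U'\subset U$ is another neighborhood of the same kind, Step 1 allows us to take $C\subset U'$. Then $U$ and $U'$ give the same class. Any two such neighborhoods contain a third.

\emph{Step 3: the resolutions.} The construction and Step 1 use only the complex of smooth bundles $E_\bullet$ on $U$ and its map to $Q_i$ on $U\setminus Z$. Call a complex on $U$ \emph{trivial} if it is a finite sum of complexes $L\xrightarrow{\mathrm{id}}L$ placed in degrees $j+1$ and $j$, with $j\geq0$. Adding a trivial complex to $E_\bullet$ adds the same bundle to $E^+$ and to $E^-$. If we extend $\sigma$ by the identity and use the same connection on the two copies, $\Omega$ does not change. So it is enough to show that two resolutions $E_\bullet$ and $E'_\bullet$ become isomorphic, compatibly with the maps to $Q_i$, after adding trivial complexes. This is a form of Schanuel's lemma, and we recall the argument.

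Coherent $\A$-modules on a real analytic manifold have no higher cohomology \cite{Car,Gra}. So maps from a vector bundle lift through surjections of coherent $\A$-modules, and the identity of $\A\otimes\Q_i$ lifts, degree by degree, to a chain map $f\colon E_\bullet\to E'_\bullet$. Let $T$ be the trivial complex with one summand $E'_{j+1}\to E'_{j+1}$ in degrees $j+1$ and $j$ for each $j\ge0$. Map this summand to $E'_\bullet$ by $(\mathrm{id},\partial)$, where $\partial$ is the differential. Together with $f$ we get a chain map
\[
g\colon E_\bullet\oplus T\longrightarrow E'_\bullet .
\]
It is onto in positive degrees by construction, and in degree $0$ because $E'_0=f(E_0)+\partial E'_1$. It is also an isomorphism on homology sheaves. Its kernel $T'$ is therefore a bounded exact complex of bundles on all of $U$, and smooth splittings make it trivial.

For each summand $L\to L$ of $T'$, in degrees $j+1$ and $j$, extend the projection $T'_j\to L$ to a smooth bundle map $\rho\colon E_j\oplus T_j\to L$. The chain maps $(\rho\partial,\rho)$ together form a retraction $h$ of $E_\bullet\oplus T$ onto $T'$. Then $(g,h)\colon E_\bullet\oplus T\to E'_\bullet\oplus T'$ is the required isomorphism.

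(ii) Take resolutions on $M$ and disjoint neighborhoods $U_\lambda$ of the $S_\lambda$ as above. Carry out the construction on all of $M$, with $C$ contained in $\bigcup_\lambda U_\lambda$. By (a) and (b), the form $\Omega$ represents $\varphi_1(\N_{12})\smile\varphi_2(\N_2)$. It is the sum of the compactly supported forms $\Omega|_{U_\lambda}$, extended by zero. Poincar\'e duality turns extension by zero into $(\iota_\lambda)_*$, which gives \eqref{sum}.
\end{proof}

\subsection{Comparison with the \v{C}ech--de Rham residue}

We recall the construction in \cite[proof of Theorem 2]{BCL}, which we need only for this comparison. It starts from a connection of type $(1,0)$ on $Q_i$ that extends the bracket action of $F_i$. These are exactly our basic connections: for $u=\partial/\partial\bar z_j$ and $w$ holomorphic, \eqref{basic} says that $\nabla_u\pi(w)=0$.

For each of the two resolutions one then chooses two families of connections on the bundles $E_j$. The family $\nabla_0^\bullet$ is defined on $U\setminus Z$ and, together with the basic connection, commutes with the maps of \eqref{res}. The family $\nabla_1^\bullet$ is defined on $U$ and is arbitrary. They give a relative cocycle $(\omega,\eta)$. Here $\omega$ is the product of the forms $\varphi_1$ and $\varphi_2$ of the respective families $\nabla_1^\bullet$. The form $\eta$ on $U\setminus Z$ is a sum of two terms, each with a difference form $\varphi_i(\nabla_0^\bullet,\nabla_1^\bullet)$ as a factor. The residue of \cite{BCL} is the Alexander dual of this cocycle. Its value on a closed $(2n-2d)$-form $\tau$ on $U$ is
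\begin{equation}\label{pair}
\int_R\omega\wedge\tau-\int_{\partial R}\eta\wedge\tau,
\end{equation}
where $R\subset U$ is any compact neighborhood of $Z$ with smooth boundary (see \cite{Suwa}).

\begin{proposition}
The local residue at $Z$ equals the residue constructed in \cite{BCL}.
\end{proposition}

\begin{proof}
Two choices of connections can be interpolated linearly on $U\times\R$, as in Step 1, and interpolation preserves commutation with the maps of \eqref{res}. The two cocycles are then restrictions of a single relative cocycle on $U\times\R$, so they have the same class. We may thus choose the families as we wish.

Put the basic connection on $I_0$ and any connections on the other $I_j$, and let $\nabla_0^j$ be the direct sum connection on $E_j\simeq I_j\oplus I_{j+1}$. Take $\nabla_1^j$ equal to $\nabla_0^j$ outside a compact neighborhood $C$ of $Z$. The sums $D^+$ and $D^-$ of the $\nabla_1^j$ over even and over odd $j$ satisfy \eqref{glue}, and for them $\Omega=\omega$. Difference forms vanish on an open set where the two families agree, so $\eta=0$ outside $C$. If $R$ contains $C$ in its interior, \eqref{pair} becomes $\int_U\Omega\wedge\tau$, which is the value of $P[\Omega]$ on $\tau$.
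\end{proof}

\end{document}
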